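\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal A}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\pp}{\mathfrak p}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}
\newcommand{\SuSS}{\par\medskip\refstepcounter{subsection}\noindent{\bf\thesubsection.}\ }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{BS}{Theorem (Burnside--Schur)}

\title{A short proof of the generalized\\ Burnside--Schur theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Evdokimov and Ponomarenko extended the Burnside--Schur theorem to Schur rings
over finite commutative rings and, more generally, to Schur rings over abelian
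groups that admit a suitable group of automorphisms. We give a short
self-contained proof of their result in its most general form. For a $p$-group
it is a double count. For any other group it comes down to the fact that a
multiple of $p$ between $-1$ and $1$ is zero, and in this case one of the
original hypotheses turns out to be unnecessary.
\end{abstract}

\section{Introduction}

\SuSS
This note concerns a generalization of the following classical result.

\begin{BS}
Let $\Gamma$ be a primitive permutation group of degree $n>1$ with a regular
cyclic subgroup. If $\Gamma$ is not $2$-transitive, then $n$ is prime and
$\Gamma$ is permutationally isomorphic to a subgroup of $\AGL_1(n)$.
\end{BS}

Burnside \cite{B} approached prime power degrees through characters; his
argument had a gap, which was repaired by Knapp \cite{Kn} and by Wildon
\cite{Wi}. Schur \cite{S} settled all composite degrees by attaching to
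$\Gamma$ a subring of the group ring of the regular subgroup. Such subrings are
now called Schur rings, or S-rings (definitions are given in
Section~\ref{sec2}). Wielandt \cite[Theorem~25.4]{W} extended Schur's result to
abelian groups with a cyclic Sylow subgroup.

Evdokimov and Ponomarenko \cite{EP} carried the theorem over from $\ZZ/n\ZZ$ to
other finite commutative rings $R$ (always with $1\ne0$). Write $K_R$ for the
group of automorphisms of $R^+$ given by multiplication by units. In their
terminology, an {\it S-ring over $R$} is a $K_R$-invariant S-ring over $R^+$.
It is {\it quasiprimitive} if it is $K_R$-primitive, and {\it cyclotomic} if
its basic sets are the orbits of a subgroup of $K_R$.

\SuSS
The ring $R$ is the product of its {\it primary components} $R_p$, whose
additive groups are the Sylow subgroups of $R^+$. The next statement comprises
Theorems~1.1 and~1.4 of \cite{EP}.\footnote{References to \cite{EP} use the
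numbering of the preprint of October 2003.}

\begin{theorem}\label{rings}
Suppose that some primary component of a finite commutative ring $R$ is local,
and let $\A$ be a quasiprimitive S-ring over $R$. Then $\rk(\A)=2$, or $R$ is a
field and $\A$ is cyclotomic.
\end{theorem}

As in \cite{EP}, it follows from a theorem on groups. If $P$ is a Sylow
subgroup of a finite abelian group $G$, we regard $\aut(P)$ as the group of
automorphisms of $G$ that are trivial on the other Sylow subgroups.

\begin{theorem}\label{groups}
Let $G$ be a finite abelian group, $P$ a Sylow $p$-subgroup of $G$, and
$K\le\aut(G)$. Assume that
\begin{enumerate}
\item[\rm(1)] for some $K$-invariant subgroup $P_0<P$, the set
$O=P\setminus P_0$ is an orbit of the group $L=K\cap\aut(P)$;
\item[\rm(2)] if $G=P$, then $L$ is abelian.
\end{enumerate}
Let $\A$ be a $K$-invariant and $K$-primitive S-ring over $G$ with
$\rk(\A)\ne2$. Then $G=P$, $P_0=\{1\}$, and the basic sets of $\A$ are the
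orbits of a subgroup of $K$. Moreover, for some field $\FF$ there is an
isomorphism $G\to\FF^+$ that carries $K$ onto $K_\FF$, and hence $\A$ onto a
cyclotomic S-ring over $\FF$.
\end{theorem}

This contains \cite[Theorem~1.2]{EP}, where $L$ is required to be abelian for
every~$G$. To obtain Theorem~\ref{rings}, let $R_p$ be local and take $G=R^+$,
$K=K_R$, $P=R_p^+$ and $P_0=\rad(R_p)$. Then $L=K_{R_p}$ is abelian and
$O=R_p^\times$ is an $L$-orbit. So if $\rk(\A)\ne2$, then $\A$ is cyclotomic,
$R=R_p$ and $\rad(R)=0$; thus $R$ is a field.

\begin{corollary}[Wielandt]\label{wielandt}
If an abelian group $G$ of composite order has a nontrivial cyclic Sylow
subgroup $P$, then every primitive S-ring over $G$ has rank~$2$.
\end{corollary}

\begin{proof}
Let $K$ consist of the maps $g\mapsto g^m$ with $m$ coprime to $|G|$. Schur's
multiplier theorem \cite[Theorem~23.9]{W} says that every S-ring over $G$ is
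$K$-invariant. The group $L=\aut(P)$ is abelian and transitive on the
generators of $P$, so Theorem~\ref{groups} applies with $P_0$ the maximal
subgroup of $P$. The equalities $G=P$ and $P_0=\{1\}$ would make $|G|$ prime.
\end{proof}

Hypothesis (2) cannot be omitted, even when $P_0\ne\{1\}$. Take $G=\FF_{16}^+$
and $P_0=\FF_4^+$, and let $K$ be generated by $x\mapsto x^2$ and the
multiplications by $\FF_4^\times$. We have
$\FF_{16}^\times=M\times\FF_4^\times$ with $|M|=5$, and squaring is transitive
on $M\setminus\{1\}$. Hence $K$ is transitive on $G\setminus P_0$. The
cyclotomic S-ring $\A$ defined by $M$ is $K$-invariant and has rank~$4$. It is
primitive, because the order of an $\A$-subgroup divides $16$ and is $1$
modulo~$5$.

Section~\ref{sec2} gives the definitions and two standard lemmas, with proofs.
Section~\ref{sec3} contains the key step for $G\ne P$, and Section~\ref{sec4}
proves Theorem~\ref{groups}. The only outside facts needed are the
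orthogonality relations for characters of abelian groups and the fact that a
rational algebraic integer is an integer.

\SuSS
Let us compare the argument with earlier ones. The proof in \cite{EP} has four
ingredients: a theorem on separating subgroups; a correspondence between the
groups $L$ and local rings, which is used to describe the orbits of $L$ on
characters; the duality theory of S-rings; and the Schur--Wielandt lemma on
$p$-th powers of basic sets. We know of no other proof of Theorem~\ref{rings}
or of its group version. Later work quotes the result (see \cite{EP2}), and the
proof of the extension of Corollary~\ref{wielandt} in \cite{CMP} again uses
$p$-th powers and separating subgroups. The character-theoretic proofs of the
Burnside--Schur theorem in \cite{Kn,Wi} concern permutation groups with a
regular cyclic subgroup.

None of the four ingredients is needed here. The reason is that, by
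primitivity, every nontrivial basic set meets $G\setminus P_0Q$, where $Q$ is
the complement of $P$ in $G$. If $Q$ is trivial, this makes $K$ transitive on
the nontrivial basic sets, and it remains to count pairs. Otherwise it is
enough to show that a single character sum is constant on $G\setminus P_0Q$.
Its Fourier coefficients along $Q$ are found by averaging over $O$, so nothing
has to be known about the other orbits of~$L$.

Several ideas are borrowed. The division into three cases, the choice of a
character trivial on $P$, and the treatment of the field case come from
\cite{EP}. Lemma~\ref{prim} is a form of \cite[Lemma~3.3]{EP} and goes back to
\cite[\S23]{W}. The character sums of Lemma~\ref{char} are those of Burnside's
method, and in the setting of cyclic $p$-groups that method also exploits
transitivity on classes; see \cite[\S\S3--4]{Wi}. Congruence~\eqref{cong} is the
Fourier counterpart of the Schur--Wielandt lemma. Finally,
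identity~\eqref{count} is familiar from the theory of pseudocyclic schemes
\cite[\S2]{MP}. Our contribution is the averaging argument of
Section~\ref{sec3} and the use of \eqref{count} in place of the theorem on
separating subgroups.

\medskip
{\bf Notation.} For a ring $R$, the symbols $R^+$, $R^\times$ and $\rad(R)$
stand for its additive group, its group of units and its radical. For
$X\subset G$ we put $\xi(X)=\sum_{x\in X}x\in\ZZ[G]$. The group of complex
characters of $G$ is $\wh G$, and its identity is the principal character~$1$.
Characters and automorphisms of $G$ are extended linearly to $\CC[G]$.

\section{S-rings}\label{sec2}

\SuSS
Let $G$ be a finite abelian group. Consider a partition of $G$ that has $\{1\}$
as a class and whose classes are permuted by inversion. If the $\ZZ$-span $\A$
of the elements $\xi(X)$, with $X$ a class, is a subring of $\ZZ[G]$, then $\A$
is an {\it S-ring} over $G$. The classes are its {\it basic sets}, and their
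number is its {\it rank} $\rk(\A)$. The basic sets other than $\{1\}$ are
{\it nontrivial}. A union of basic sets is an {\it $\A$-set}, and a subgroup
which is an $\A$-set is an {\it $\A$-subgroup}.

Given $K\le\aut(G)$, we call $\A$ {\it $K$-invariant} if $K$ permutes the basic
sets, and {\it $K$-primitive} if there are no $K$-invariant $\A$-subgroups
besides $\{1\}$ and $G$. For trivial $K$ one says {\it primitive}.

\begin{lemma}\label{prim}
Let $\A$ be $K$-invariant and $K$-primitive, and let $H$ be a $K$-invariant
subgroup of $G$.
\begin{enumerate}
\item[\rm(1)] If $H\ne G$, then every nontrivial basic set meets
$G\setminus H$.
\item[\rm(2)] If $H\ne\{1\}$, then $G$ is the only nonempty $\A$-set $S$ with
$HS=S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $U$ be the union of the basic sets contained in $H$. The set $UU$ lies
in $H$ and is an $\A$-set, being the support of $\xi(U)^2$. So $UU\subset U$,
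and $U$ is a proper $K$-invariant $\A$-subgroup. Hence $U=\{1\}$.

(2) Let $U$ consist of the $g\in G$ such that $gS=S$ for all $\A$-sets $S$ with
$HS=S$. This is a $K$-invariant subgroup containing $H$. It is an $\A$-set,
since $gS=S$ exactly when $g$ has coefficient $|S|$ in
$\xi(S)\xi(S^{-1})\in\A$. Hence $U=G$, which gives the claim.
\end{proof}

\SuSS
For a nonprincipal character $\lambda\in\wh G$ put
\[
Y_\lambda=\{\chi\in\wh G:\ \chi(a)=\lambda(a)\text{ for all }a\in\A\},
\qquad
\varphi_\lambda=\sum_{\chi\in Y_\lambda}\chi .
\]

\begin{lemma}\label{char}
The function $\varphi_\lambda$ is constant on each basic set. If it is constant
on $G\setminus\{1\}$, then $\rk(\A)=2$.
\end{lemma}

\begin{proof}
For each $\chi\notin Y_\lambda$ choose $a_\chi\in\A$ with
$\chi(a_\chi)\ne\lambda(a_\chi)$. The element
\[
\varepsilon=\prod_{\chi\notin Y_\lambda}
\frac{a_\chi-\chi(a_\chi)}{\lambda(a_\chi)-\chi(a_\chi)}
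\]
lies in the complex span $\CC\A$ of $\A$. The characters in $Y_\lambda$ take
the value $1$ on it, and the others take the value $0$. By Fourier inversion,
$|G|\varepsilon=\sum_g\varphi_\lambda(g)g^{-1}$, and the first claim follows.

If $\varphi_\lambda$ is constant on $G\setminus\{1\}$, then $\varepsilon$ is a
linear combination of $1$ and $\xi(G)$. All nonprincipal characters then agree
on $\varepsilon$, and so belong to $Y_\lambda$. Thus an element of $\CC\A$ is
determined by the values of the two characters $1$ and $\lambda$ on it. Hence
$\rk(\A)\le2$, with equality because $G\ne\{1\}$.
\end{proof}

\section{Theorem on a character sum}\label{sec3}

In this section $G$, $K$, $P$, $P_0$, $O$ and $L$ satisfy hypothesis (1) of
Theorem~\ref{groups}, and $\A$ is a $K$-invariant and $K$-primitive S-ring over
$G$. We write $G=P\times Q$ and identify $\wh G$ with $\wh P\times\wh Q$.

\begin{theorem}\label{key}
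If $\lambda$ is a nonprincipal character of $G$ that is trivial on $P$, then
$\varphi_\lambda$ is constant on the set $OQ=G\setminus P_0Q$.
\end{theorem}

\begin{proof}
Put $Y=Y_\lambda$ and $\varphi=\varphi_\lambda$. For $x\in P$ and $y\in Q$ we
have
\begin{equation}\label{exp}
\varphi(xy)=\sum_{\eta\in\wh Q}c_\eta(x)\eta(y),
\qquad\text{where}\quad
c_\eta(x)=\sum_{\psi\in\wh P:\ \psi\eta\in Y}\psi(x).
\end{equation}
By orthogonality,
\begin{equation}\label{inv}
|Q|\,c_\eta(x)=\sum_{y\in Q}\varphi(xy)\eta(y^{-1}).
\end{equation}

\medskip
{\bf Step 1:} {\it $c_\eta$ is constant on $O$, and its value there is a
rational number in $[-1,1]$.}
Let $\sigma\in L$. Since $\sigma$ is trivial on $Q$ and $\lambda$ is trivial on
$P$, we have $\lambda\circ\sigma=\lambda$. So
$\chi(a^\sigma)=\lambda(a^\sigma)=\lambda(a)$ for all $\chi\in Y$ and $a\in\A$,
that is, $\sigma$ permutes $Y$. Therefore $\varphi(x^\sigma y)=\varphi(xy)$, and
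by \eqref{inv} the function $c_\eta$ is constant on the $L$-orbit $O$. Its
value there equals its average,
\[
\frac1{|O|}\sum_{\psi:\ \psi\eta\in Y}t_\psi,
\qquad\text{where}\quad t_\psi=\sum_{x\in O}\psi(x).
\]
Now $t_1=|O|$, while $t_\psi=-\sum_{x\in P_0}\psi(x)\in\{0,-|P_0|\}$ for
$\psi\ne1$. Moreover, $\sum_{\psi\in\wh P}t_\psi=0$ because $1\notin O$. So the
negative $t_\psi$ add up to $-|O|$, and the sum of the $t_\psi$ over any subset
of $\wh P$ is an integer between $-|O|$ and $|O|$.

\medskip
{\bf Step 2:} {\it $c_\eta$ vanishes on $O$ for $\eta\ne1$.}
Let $\zeta$ be a primitive $|G|$-th root of unity and $\pp$ a maximal ideal of
$\ZZ[\zeta]$ containing $p$. The field $\ZZ[\zeta]/\pp$ has characteristic $p$,
so $\chi(x)\equiv1\pmod\pp$ for all $\chi\in\wh G$ and $x\in P$. Consequently
the set
\[
S=\{g\in G:\ \varphi(g)\equiv\varphi(1)\pmod\pp\}
\]
satisfies $PS=S$. It contains $1$, and it is an $\A$-set by Lemma~\ref{char}.
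Thus Lemma~\ref{prim}(2) with $H=P$ gives
\begin{equation}\label{cong}
\varphi(g)\equiv\varphi(1)\pmod\pp\qquad\text{for all }g\in G.
\end{equation}
If $\eta\ne1$, then $\sum_{y\in Q}\eta(y^{-1})=0$, so the right-hand side of
\eqref{inv} lies in $\pp$. As $p$ does not divide $|Q|$, we get
$c_\eta(x)\in\pp$. The rational numbers in $\pp$ are the integer multiples of
$p$, so Step~1 forces $c_\eta(x)=0$ for $x\in O$.

\medskip
Now \eqref{exp} reads $\varphi(xy)=c_1(x)$ for $x\in O$ and $y\in Q$, and $c_1$
is constant on $O$ by Step~1.
\end{proof}

\section{Proof of Theorem~\ref{groups}}\label{sec4}

Write $G=P\times Q$. The subgroup $P_0Q$ is proper and $K$-invariant, so
Lemma~\ref{prim}(1) shows that
\begin{equation}\label{meet}
\text{every nontrivial basic set meets }OQ.
\end{equation}

\medskip
{\bf Case 1:} $G\ne P$. Choose a nonprincipal character $\lambda$ trivial on
$P$. The function $\varphi_\lambda$ is constant on $OQ$ by Theorem~\ref{key},
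and on each basic set by Lemma~\ref{char}. By \eqref{meet} it is constant on
$G\setminus\{1\}$. So $\rk(\A)=2$ by Lemma~\ref{char}.

\medskip
In the remaining cases $G=P$, and $K=L$ is abelian and transitive on $O$. By
\eqref{meet}, $K$ is transitive on the nontrivial basic sets. Hence these sets
have a common size $k$ and, $K$ being abelian, a common stabilizer $M\le K$. If
$r$ is their number and $n=|G|$, then
\[
r=[K:M],\qquad rk=n-1 .
\]
In particular, $r$ is coprime to $p$.

\medskip
{\bf Case 2:} $G=P$ and $P_0\ne\{1\}$. Let $C\subset O$ be a coset of $P_0$ and
$N$ its setwise stabilizer in $K$. Since $K$ permutes the cosets of $P_0$ and is
transitive on $O$, the group $N$ is transitive on $C$. So the basic sets that
meet $C$ form a single $N$-orbit and cut $C$ into parts of equal size. Their
number $[N:N\cap M]$ divides both $r$ and the power $|C|$ of $p$, and therefore
equals~$1$. Thus
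\begin{equation}\label{coset}
\text{each coset of $P_0$ in $O$ lies in a single basic set.}
\end{equation}

Consider the element $\sum_X\xi(X)\xi(X^{-1})$, where $X$ runs over the
nontrivial basic sets. The coefficient of $g$ in it is the number of $x\in G$
such that $x$ and $gx$ lie in the same nontrivial basic set. This element
belongs to $\A$ and is fixed by $K$, so all $g\ne1$ have the same coefficient
$d$. Summing over $g\ne1$ gives $(n-1)d=rk(k-1)$, that is,
\begin{equation}\label{count}
d=k-1 .
\end{equation}
On the other hand, for $g\in P_0\setminus\{1\}$ every $x\in O$ is counted, by
\eqref{coset}. Hence $k>d\ge|O|\ge n/2$. This forces $r=1$, so $\rk(\A)=2$.

\medskip
{\bf Case 3:} $G=P$ and $P_0=\{1\}$. Now $K$ is transitive on
$G\setminus\{1\}$. An element of $K$ that takes one point of a nontrivial basic
set to another stabilizes this set, and so lies in $M$. Hence the basic sets
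are the orbits of $M$.

Write $G$ additively, fix $e\ne0$ in $G$, and let $\FF$ be the subring of
$\End(G)$ generated by $K$. It is commutative, so the kernel of any $T\in\FF$
is $K$-invariant and equals $0$ or $G$. Therefore the homomorphism
$\FF^+\to G$, $T\mapsto T(e)$, is injective. It already maps $K\cup\{0\}$ onto
$G$. So it is an isomorphism, and $\FF=K\cup\{0\}$ is a field. Under this
isomorphism $K$ acts as the group of multiplications by the nonzero elements of
$\FF$.

\medskip
Thus $\rk(\A)\ne2$ is possible only in Case~3, where all the conclusions of the
theorem hold.\qed

\end{document}
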